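\documentclass[aps,pre,onecolumn,amsmath,amssymb,notitlepage,nofootinbib]{revtex4-1}
\newcommand{\beq}{\begin{equation}} \newcommand{\eeq}{\end{equation}}
\newcommand{\av}[1]{\langle #1 \rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{pf}{\par\noindent\emph{Proof.} }{\hfill$\square$\par\medskip}

\begin{document}

\title{Exact results on swap Monte Carlo and the design of polydisperse glass-formers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The soft-sphere liquids that swap Monte Carlo equilibrates below the experimental glass transition combine a continuous distribution of diameters with a non-additive interaction rule. The merits of this design are known from simulations over a limited range of temperatures. We prove them for the same off-lattice models, in any dimension, in the thermodynamic limit and at arbitrarily low temperature $T$. We first show that the swap acceptance rate is at least of order $\sqrt{T}$. For inverse power law repulsion this order is exact, whereas the exchange of unlike particles in a discrete mixture is exponentially rare in $1/T$. We then show that the cusp in the standard non-additive rule forbids separation into nearly monodisperse fractions at every temperature. With an untruncated repulsion, it excludes all periodic ground states. A smooth rule does not give this protection. We finally show that the mixing entropy used in measurements of the configurational entropy is at most $\frac12\ln(1/T)+O(1)$ per particle, and that it does diverge logarithmically for inverse power laws.
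\end{abstract}

\maketitle

\section{Introduction}

A liquid forms a glass when cooling makes it too slow to reach equilibrium before it has had time to crystallise. Anyone who wishes to study the equilibrium liquid near this point faces two opposing difficulties. The dynamics must be accelerated by many orders of magnitude, and the acceleration must not lead the system into an ordered state.

As reviewed by Berthier and Reichman~\cite{review}, the decisive progress came from swap Monte Carlo, in which ordinary displacements are supplemented by exchanges of particle diameters. In 2017, Ninarello, Berthier and Coslovich (NBC) obtained a speedup of about $10^{10}$ by adapting the liquid to the algorithm~\cite{nbc}. They used a continuous distribution of diameters, so that swaps are frequently accepted. They also used a non-additive rule for the pair diameters, so that the liquid does not fractionate, that is, separate into domains of nearly equal size. Models of this type now support much of the numerical work on stable glasses and on the configurational entropy~\cite{review,leoni}.

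The evidence for this design is numerical, and it stops at the lowest temperature that can be equilibrated. Theories of the swap algorithm rest on mean-field, mode-coupling or stability arguments~\cite{ikeda,szamel,brito}. Rigorous work on polydisperse fluids has established the thermodynamic limit~\cite{banerjee}, but we know of no proof concerning the acceptance of swaps in these dense liquids, or their resistance to fractionation. The obstacle is that their low-temperature structure is unknown.

Here we show that this structure is not needed. We obtain three results, which hold whether the equilibrium state is a liquid, a glass or an ordered solid.
\begin{enumerate}
\item Swaps between diameters differing by about $\delta$ are accepted with mean probability at least $\frac12 e^{-C\delta^2/T}$. For inverse power laws there is an upper bound of the same Gaussian form (Theorem~\ref{th:acc}).
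\item With the NBC rule of strength $\epsilon>0$, a particle has on average at most $Ch/\epsilon$ neighbours whose diameter is within $h$ of its own. Random mixing gives the same order in $h$. The constant does not depend on temperature, and the bound includes ground states (Theorem~\ref{th:frac}).
\item The mixing entropy of Ozawa, Parisi and Berthier~\cite{opb} is finite in the thermodynamic limit and grows at most as $\frac12\ln(1/T)$ (Theorem~\ref{th:mix}).
\end{enumerate}
All three follow from one cancellation: the mean energy cost of a swap has no term linear in the size difference, except for a negative one produced by the cusp. Our results concern equilibrium averages. They do not bound the structural relaxation time, and we return to this limitation in Sec.~\ref{sec:perspectives}.

\section{Models and methods}

\subsection{Glass-forming models and swap moves}

We consider $N$ particles at positions $x_i$ in a periodic box of side $L$ in $d\ge1$ dimensions, at fixed density $\rho=N/L^d$. The diameters $\sigma_i$ lie in $[a,b]$ with $a>0$. The energy is
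\beq
U=\sum_{i<l}\ \sum_{m\in L\mathbb Z^d} v\!\left(\frac{|x_i-x_l+m|}{D_{il}}\right),
\qquad D_{il}=D(\sigma_i,\sigma_l),
\qquad D(s,t)=\frac{s+t}{2}\left(1-\epsilon|s-t|^\alpha\right).
\eeq
We take $1\le\alpha\le2$ and $0\le\epsilon\le\epsilon_0$, where $\epsilon_0(b-a)^\alpha<1$. Then $D$ stays in a fixed interval $[D_-,D_+]$ with $D_->0$. The potential $v$ is twice continuously differentiable, non-negative and non-increasing. For some $n>d$ and $x_0>0$ it satisfies
\beq
v(x)+x|v'(x)|+x^2|v''(x)|\le Cx^{-n}\quad(x>0),
\qquad v(x)\ge cx^{-n}\quad(x\le x_0).
\label{eq:v}
\eeq

The NBC model has $\alpha=1$, $\epsilon=0.2$, and $v=x^{-12}+c_0+c_2x^2+c_4x^4$, cut off smoothly at $x=1.25$. As a function of $x^2$, this is $x^{-12}$ minus its second-order Taylor polynomial at the cutoff. Its third derivative in that variable is negative, so $v>0$ and $v'<0$ below the cutoff, and our assumptions hold.

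Some converse bounds are proved only for the \emph{pure model}. By this we mean $v(x)=x^{-n}$ without cutoff, with $\partial D/\partial s$ bounded below by a positive constant. For $\alpha=1$ the last condition is $2\epsilon b<1$, which holds for the NBC parameters ($b\approx1.61$).

A list of diameters is called \emph{continuous} if it is in increasing order and
\beq
|\sigma_i-Q(i/N)|\le\eta_N\quad\text{for all }i,\qquad \eta_N\to0,
\eeq
where $Q:[0,1]\to[a,b]$ is a fixed $C^2$ function with $q=\min Q'>0$. Thus $Q$ is the quantile function of the size distribution. For a smooth positive density on $[a,b]$, such as the usual $P(\sigma)\propto\sigma^{-3}$, this covers deterministic lists of quantiles and, almost surely, independently drawn diameters.

We write $\beta=1/T$, $\mu=e^{-\beta U}/Z$ for the Boltzmann density of the positions, and $\av{\cdot}$ and $\mathbb P$ for the corresponding average and probability. We always take $T\le1$, the unit of energy being arbitrary. At $T=0$, brackets denote the value in any global minimum of $U$. Permuting the diameters amounts to relabelling the positions, so it changes neither $Z$ nor $\min U$.

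Let $\Delta_{ij}$ be the change of $U$ when $\sigma_i$ and $\sigma_j$ are exchanged at fixed positions, and let $\mu'=\mu e^{-\beta\Delta_{ij}}$ be the Boltzmann density after the exchange. The Metropolis acceptance probability is
\beq
a_{ij}=\av{\min(1,e^{-\beta\Delta_{ij}})}=\int\min(\mu,\mu').
\label{eq:aij}
\eeq
Since $\av{e^{-\beta\Delta_{ij}}}=1$, Jensen's inequality gives
\beq
\av{\Delta_{ij}}\ge0 .
\label{eq:pos}
\eeq
This also holds at $T=0$, by minimality.

Throughout, $C$ and $c$ are positive constants that may change from line to line. They depend on $d,\rho,a,b,v,\alpha,\epsilon_0,Q$ and, for the pure model, on the lower bound for $\partial D/\partial s$. They never depend on $N$ or $T$. We assume that $N$ exceeds a threshold depending on the same fixed data, and state any further condition on $N$ explicitly.

\subsection{Basic tools: local bounds in equilibrium}

Let $r_{il}$ be the distance between $x_i$ and $x_l$ in the periodic box. Let $e_i$ be the sum of the terms of $U$ that involve particle $i$, and put
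\beq
\Phi(x)=\sum_{m\in L\mathbb Z^d}|x+m|^{-n},\qquad G_i=\sum_{l\ne i}\Phi(x_i-x_l).
\eeq

We use two geometric facts. First, if points $y$ of $\mathbb R^d$ are mutually at least $r$ apart and at least $R\ge r$ away from a point $z$, comparison with an integral gives
\beq
\sum_y|y-z|^{-p}\le Cr^{-d}R^{d-p}\qquad(p>d).
\label{eq:pack}
\eeq
Second, define $r_*$ by $\rho|B_{r_*/2}|=2$, where $|B_r|$ is the volume of a ball of radius $r$. In every configuration, at least $N/2$ particles have another particle within distance $r_*$. Indeed, the remaining particles are the centres of disjoint balls of radius $r_*/2$.

The next lemma is an insertion estimate in the spirit of Ruelle's bounds~\cite{ruelle}, with constants that are uniform as $T\to0$.

\begin{lemma}\label{le:local}
There are constants $E_0,r_1>0$ such that the following holds for any list of diameters and $0\le T\le1$. Call particle $l$ \emph{regular} if $e_l\le E_0+1$.

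(i) A regular particle is at distance at least $r_1$ from all others.

(ii) At $T=0$ all particles are regular. For $T>0$ we have $\mathbb P(e_i>E_0+t)\le4e^{-\beta t}$ for $t\ge0$, and for every function $f\ge0$ on $\mathbb R^d$,
\beq
\Big\langle\sum_{l\ne i,\ l\ \mathrm{irregular}}\ \sum_m f(x_l-x_i+m)\Big\rangle\le4\rho e^{-\beta}\int f .
\label{eq:irr}
\eeq

(iii) $\av{G_i}\le C$ for every $i$. In particular, the mean number of other particles within distance $R$ of $x_i$ is at most $CR^n$.
\end{lemma}

\begin{pf}
Fix all positions except $x_l$, and define $r_0$ by $\rho|B_{r_0}|=1/2$. The set $\Omega$ of points at distance at least $r_0$ from the other particles has volume at least $L^d/2$. By Eq.~(\ref{eq:v}),
\[
\int_\Omega e_l\,dx_l\le CN\int_{|y|\ge r_0}|y|^{-n}dy=:E_0L^d/4 .
\]
By Markov's inequality, $e_l\le E_0$ on a set of volume at least $L^d/4$. In a ground state it follows that $e_l\le E_0$. For $T>0$ it follows that the conditional density of $x_l$ is at most $4L^{-d}e^{-\beta(e_l-E_0)}$. Integrating this bound gives (ii). Statement (i) holds because $v\ge0$ and $v$ diverges at the origin. We may take $r_1\le r_2:=x_0D_-$.

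For (iii), split the terms $|x_i-x_l+m|^{-n}$ of $G_i$ into three groups. Those with distance at most $r_2$ add up to at most $Ce_i$ by Eq.~(\ref{eq:v}), and $\av{e_i}\le E_0+4T$ by (ii). Among the others, those with $l$ regular add up to at most $C$, by (i) and Eq.~(\ref{eq:pack}). Those with $l$ irregular have bounded mean by Eq.~(\ref{eq:irr}).
\end{pf}

\subsection{The mean cost of a swap}

Brito, Lerner and Wyart observed that a state reached by swap dynamics must be stable against changes of the diameters as well as of the positions~\cite{brito}. We use the same idea in the averaged form~(\ref{eq:pos}), and compare it with an upper bound on the cost. Define the pair virial and the convexity remainder
\beq
w_{il}=\sum_m\big[-xv'(x)\big]_{x=|x_i-x_l+m|/D_{il}},\qquad
\Gamma(\xi,y)=|\xi+y|^\alpha-|\xi|^\alpha-\alpha|\xi|^{\alpha-1}\mathrm{sgn}(\xi)\,y,
\eeq
where the last term is zero for $\xi=0$. We have $0\le w_{il}\le C\Phi(x_i-x_l)$, and $\Gamma\ge0$ because $|\xi|^\alpha$ is convex.

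\begin{lemma}\label{le:taylor}
For fixed positions and diameters $\sigma$ there are numbers $g_i$, with $|g_i|\le CG_i$, such that for all $y$ with $\sigma+y\in[a,b]^N$,
\beq
U(\sigma+y)-U(\sigma)\le\sum_ig_iy_i+C\sum_iG_iy_i^2-\epsilon\sum_{i<l}w_{il}\,\Gamma(\sigma_i-\sigma_l,\,y_i-y_l).
\label{eq:taylor}
\eeq
\end{lemma}

\begin{pf}
Write $\ln D(s,t)=\ell(s,t)-\epsilon|s-t|^\alpha$, so that $\ell=\ln\frac{s+t}2+k(s-t)$ with $k(\xi)=\ln(1-\epsilon|\xi|^\alpha)+\epsilon|\xi|^\alpha$. The derivative
\[
k'(\xi)=-\frac{\epsilon^2\alpha|\xi|^{2\alpha-1}\mathrm{sgn}(\xi)}{1-\epsilon|\xi|^\alpha}
\]
is Lipschitz. Hence the change of $\ln D_{il}$ equals a linear form in $(y_i,y_l)$ with bounded coefficients, plus $O(y_i^2+y_l^2)$, minus $\epsilon\Gamma(\sigma_i-\sigma_l,y_i-y_l)$. This change is also $O(|y_i|+|y_l|)$.

For a pair at distance $r$, the function $\psi(\zeta)=v(re^{-\zeta})$ has $\psi'=-xv'(x)$, and $|\psi''|\le Cr^{-n}$ on $[\ln D_-,\ln D_+]$. Expand $\psi$ to second order about $\zeta=\ln D_{il}$, sum over pairs and images, and collect the linear terms into the $g_i$.
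\end{pf}

We now exchange particles whose ranks in the list differ by $k$. Apart from the ends of the list, each particle takes part in one swap that enlarges it and one that shrinks it by almost the same amount.

\begin{proposition}\label{pr:cost}
Let the list be continuous and $0\le T\le1$. Let $k\ge1$ be an integer such that $\delta=k/N\le1/2$ and $\eta_N\le q\delta^2/2$. Then the differences $h_i=\sigma_{i+k}-\sigma_i$ lie in $[q\delta/2,C\delta]$, and
\beq
\sum_{i=1}^{N-k}\av{\Delta_{i,i+k}}
+\epsilon\Big(\frac{q\delta}4\Big)^\alpha\sum_{i=k+1}^{N-k}\ \sum_{\substack{l\ne i\\|\sigma_l-\sigma_i|\le q\delta/4}}\av{w_{il}}
\le CN\delta^2 .
\label{eq:master}
\eeq
\end{proposition}

\begin{pf}
The bounds on $h_i$ follow from the definition of a continuous list. Apply Lemma~\ref{le:taylor} with $y_i=h_i$, $y_{i+k}=-h_i$ and all other components zero, and sum over $i$. By Lemma~\ref{le:local}(iii), the quadratic terms have mean at most $CN\delta^2$.

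Setting $h_i=0$ outside $1\le i\le N-k$, the linear terms are
\[
\sum_{i=1}^{N-k}h_i(g_i-g_{i+k})=\sum_{i=1}^Ng_i(h_i-h_{i-k}).
\]
For $k<i\le N-k$ we have $|h_i-h_{i-k}|\le\delta^2\max|Q''|+4\eta_N\le C\delta^2$. For the other $2N\delta$ indices, $|h_i-h_{i-k}|\le C\delta$. Since $\av{|g_i|}\le C$, the linear terms also have mean at most $CN\delta^2$.

It remains to bound the $\Gamma$ terms from below. Take $k<i\le N-k$ and $l\ne i$, with $\xi=\sigma_i-\sigma_l$ satisfying $|\xi|\le q\delta/4$. Neither of the two swaps involving $i$ involves $l$. One of them changes $\sigma_i$ by an amount $y$ with $\xi y\le0$ and $|y|\ge q\delta/2\ge2|\xi|$. For this swap,
\[
\Gamma(\xi,y)\ge(|y|-|\xi|)^\alpha\ge(q\delta/4)^\alpha ,
\]
where for $\xi\neq0$ we used $\alpha|\xi|^{\alpha-1}|y|\ge|\xi|^\alpha$. Different ordered pairs $(i,l)$ select different terms of the sum over swaps and bonds. We keep these terms and drop the others, which are non-negative.
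\end{pf}

Both sums in Eq.~(\ref{eq:master}) are non-negative, so each is separately at most $CN\delta^2$. The first controls acceptance and the second controls fractionation. At this level the two requirements of the design do not compete, since the cusp only lowers the bound on the mean cost.

\section{Exact results for swap glass-formers}

\subsection{Acceptance of swap moves}

Grigera and Parisi introduced swaps into glass studies with a binary mixture~\cite{grigera}, for which the gain later proved to be about two orders of magnitude~\cite{review}. NBC attributed the far larger gain of continuous mixtures to their high acceptance rate, and measured its rapid decay with the size difference~\cite{nbc}. K\"uchler and Horbach measured its temperature dependence for several proposal schemes, including one restricted to similar sizes~\cite{kuchler}. The following result determines the low-temperature behaviour.

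\begin{theorem}\label{th:acc}
Let $0<T\le1$.

(a) For any admissible potential, under the conditions of Proposition~\ref{pr:cost},
\beq
\frac1{N-k}\sum_{i=1}^{N-k}a_{i,i+k}\ge\frac12\,e^{-C\delta^2/T}.
\eeq

(b) For the pure model, any list of diameters and any $i\ne j$,
\beq
a_{ij}\le C\,e^{-c(\sigma_i-\sigma_j)^2/T}.
\eeq

(c) Let $A$ be the acceptance rate for a uniformly chosen pair. For a continuous list and $N\ge N_0(T)$, we have $A\ge c\sqrt T$. For the pure model we also have $A\le C\sqrt T$.
\end{theorem}

Part (b) applies to discrete mixtures. If distinct species differ in diameter by at least $h$, unlike particles are exchanged with probability at most $Ce^{-ch^2/T}$. Passing to a continuous distribution therefore replaces an Arrhenius law by a power law.

The theorem also fixes the best proposal window for the pure model. By (b), the mean squared change of diameter per attempt, $a_{ij}(\sigma_i-\sigma_j)^2$, is at most $CT$ for every pair. By (a), this order is reached on average with $\delta$ of order $\sqrt T$. No rule that selects pairs by their diameters alone can improve it by more than a constant factor.

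\medskip\noindent\emph{Proof of (a).} We use the inequality of Bretagnolle and Huber~\cite{bh}, whose proof is short. By the Cauchy--Schwarz and Jensen inequalities,
\[
2a_{ij}\ge\int\min(\mu,\mu')\int\max(\mu,\mu')\ge\Big(\int\sqrt{\mu\mu'}\Big)^2=\av{e^{-\beta\Delta_{ij}/2}}^2\ge e^{-\beta\av{\Delta_{ij}}}.
\]
Average over $i$ with $j=i+k$, and use the convexity of the exponential and Eq.~(\ref{eq:master}). \hfill$\square$

\medskip
The idea behind (b) is that a swap changes the force on a nearby particle by an amount proportional to $|\sigma_i-\sigma_j|$, whereas equilibrium forces are of order $\sqrt T$. We need two lemmas. In the pure model, $U=\sum_{i<l}J(\sigma_i,\sigma_l)\Phi(x_i-x_l)$ with $J=D^n$. Hence $e_i$ and $G_i$ are comparable, and
\beq
c|s-s'|\le|J(s,t)-J(s',t)|\le C|s-s'| .
\label{eq:J}
\eeq

\begin{lemma}\label{le:force}
In the pure model, for any list, fixed $R$ and $0<f\le1$, the probability that some $l\ne i$ with $r_{il}\le R$ has $|\nabla_lU|\ge f$ is at most $C_R\,e^{-c\beta f^2}$.
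\end{lemma}

\begin{pf}
By Eq.~(\ref{eq:irr}), an irregular particle is present within distance $R$ with probability at most $C_Re^{-\beta}$. Suppose instead that $l$ is regular, $r_{il}\le R$ and $|\nabla_lU|\ge f$. Then $G_l\le C$ and all other particles are at least $r_1$ away from $x_l$. The Hessian of $e_l$ with respect to $x_l$ is therefore bounded by a constant $K$ on the ball of radius $r_1/2$ around $x_l$.

One of the $2d$ signed coordinate vectors $u$ satisfies $-u\cdot\nabla_lU\ge f/\sqrt d$. Translate $x_l$ by $\tau u$, with $\tau=\min(f/(K\sqrt d),r_1/2)$. This lowers $U$ by at least $\tau f/(2\sqrt d)\ge cf^2$. The translation preserves volume and leaves $r_{il}\le R+r_1$. The event considered thus has probability at most $2d\,e^{-c\beta f^2}\,\mathbb P(r_{il}\le R+r_1)$. Sum over $l$ using Lemma~\ref{le:local}(iii).
\end{pf}

\begin{lemma}\label{le:hole}
In the pure model there is a constant $R$ with the following property. For any list and any $i\ne j$, the event $H$ that no particle other than $i$ and $j$ lies within distance $R$ of $x_i$ has probability at most $Ce^{-c\beta}$.
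\end{lemma}

\begin{pf}
In every configuration at least $N/2$ particles have $e_l\ge e_*:=(D_-/r_*)^n$. We show that a large hole offers them a better position.

Take $R\ge4\max(1,r_1)$ and $L\ge4R$. Let $B^\pm$ be the unit balls centred at $x_i\pm Ru/2$, for a fixed unit vector $u$. One of the two centres is at least $R/2$ away from $x_j$. On $H$, every point of the corresponding ball $B$ is at least $R/4$ away from all particles. By Eq.~(\ref{eq:pack}), the regular particles, together with $i$ and $j$, create on $B$ a potential at most $CR^{d-n}$ for a test particle of any diameter in $[a,b]$. The other particles contribute at most $CY$, where $Y$ is the sum of $|x_l-x_i+m|^{-n}$ over irregular $l\ne i$ and over images at distance at least $R$.

By Eq.~(\ref{eq:irr}) and Markov's inequality, $\mathbb P(Y>R^{d-n})\le Ce^{-\beta}$. Let $H'=H\cap\{Y\le R^{d-n}\}$. We fix $R$ so large that on $H'$ the total potential on $B$ is at most $e_*/2$.

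For $l\notin\{i,j\}$, let $H_l$ be the event that the other $N-1$ particles create for particle $l$ a potential at most $e_*/2$ throughout $B^+$ or throughout $B^-$. This event does not depend on $x_l$, and it contains $H'$. Condition on the other particles, suppose that $H_l$ holds, and put $Z_l=\int e^{-\beta e_l}dx_l$. The conditional probability of $e_l\ge e_*$ is at most $L^de^{-\beta e_*}/Z_l$. That of $r_{il}\le R$ is at least $|B_1|e^{-\beta e_*/2}/Z_l$. Hence
\[
\mathbb P(H',\,e_l\ge e_*)\le\frac{L^d}{|B_1|}\,e^{-\beta e_*/2}\,\mathbb P(r_{il}\le R).
\]
Summing over $l$ gives $(N/2-2)\,\mathbb P(H')\le CL^de^{-\beta e_*/2}$. Since $N=\rho L^d$, the lemma follows.
\end{pf}

\noindent\emph{Proof of (b).} We may assume $\sigma_i\ne\sigma_j$. Let $U'$ be the energy after the swap. For $l\notin\{i,j\}$,
\beq
\nabla_lU'-\nabla_lU=\big[J(\sigma_j,\sigma_l)-J(\sigma_i,\sigma_l)\big]\big[\nabla\Phi(x_l-x_i)-\nabla\Phi(x_l-x_j)\big].
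\label{eq:dF}
\eeq
Suppose that $i$ and $j$ are regular and $r_{il}\le R$, with $R$ from Lemma~\ref{le:hole}. The shortest representatives $y$ and $y'$ of $x_l-x_i$ and $x_l-x_j$ satisfy $r_1\le|y|\le R$, $|y'|\ge r_1$ and $|y-y'|\ge r_1$.

The map $y\mapsto\nabla|y|^{-n}$ is continuous, injective and non-zero on $\mathbb R^d\setminus\{0\}$, and it tends to zero at infinity. By compactness, its values at $y$ and $y'$ differ by at least a positive constant. The remaining periodic images contribute $O(L^{-n-1})$. Equations~(\ref{eq:J}) and (\ref{eq:dF}) then give $|\nabla_lU'-\nabla_lU|\ge2f$, with $f=c|\sigma_i-\sigma_j|\le1$.

Every configuration therefore belongs to one of three sets:
\begin{itemize}
\item $S_1$: the event $H$ holds, or $i$ or $j$ is irregular;
\item $S_2$: some $l\ne i$ with $r_{il}\le R$ has $|\nabla_lU|\ge f$;
\item $S_3$: some $l\ne i$ with $r_{il}\le R$ has $|\nabla_lU'|\ge f$.
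\end{itemize}
By Eq.~(\ref{eq:aij}), $a_{ij}\le\mu(S_1)+\mu(S_2)+\mu'(S_3)$. Lemmas~\ref{le:local}(ii) and \ref{le:hole} bound the first term. Lemma~\ref{le:force}, applied to the lists before and after the swap, bounds the other two. \hfill$\square$

\medskip\noindent\emph{Proof of (c).} For the lower bound, sum (a) over the integers $k$ with $\sqrt T/4\le k/N\le\sqrt T/2$. These account for a fraction at least $c\sqrt T$ of all pairs. For the upper bound, note that for $N\ge N_0(T)$ any interval of length $\sqrt T$ contains at most $CN\sqrt T$ diameters. Thus, for every $s$,
\beq
\sum_je^{-|\sigma_j-s|/\sqrt T}\le CN\sqrt T .
\label{eq:count}
\eeq
Combine this with (b) and $e^{-c\xi^2}\le Ce^{-|\xi|}$. \hfill$\square$

\subsection{Fractionation and crystalline ground states}

Simulations of additive polydisperse spheres show that they order when given the chance. Sollich and Wilding found that they split into several coexisting crystals, each with a narrow range of sizes~\cite{sollich}. Ruscher, Baschnagel and Farago argued that a many-body Voronoi liquid avoids demixing~\cite{ruscher}. For pair potentials, NBC found that non-additivity greatly improves stability on the time scale of a simulation~\cite{nbc}. This leaves open whether fractionation is prevented or only postponed.

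To measure it, we count neighbours of nearly equal size:
\beq
z(\lambda,h)=\frac1N\Big\langle\#\big\{(i,l):\ i\ne l,\ r_{il}\le\lambda D_{il},\ |\sigma_i-\sigma_l|\le h\big\}\Big\rangle .
\eeq
If sizes are distributed at random over the positions, $z$ is of order $h$. If a finite fraction of the sample forms phases of width below $h$, then $z$ is of order one. Put $w(\lambda)=\inf_{0<x\le\lambda}[-xv'(x)]$. This is positive for every $\lambda<1.25$ in the NBC model, and equals $n\lambda^{-n}$ for $v=x^{-n}$.

\begin{theorem}\label{th:frac}
Let the list be continuous, $\epsilon>0$, $1\le\alpha<2$ and $w(\lambda)>0$. For every $h>0$ there is $N_0(h)$ such that, for all $N\ge N_0(h)$ and all $0\le T\le1$,
\beq
z(\lambda,h)\le\frac{C\,h^{2-\alpha}}{\epsilon\,w(\lambda)} .
\label{eq:z}
\eeq
If $v=x^{-n}$, consider any local limit, as $N\to\infty$, of ground states seen from a uniformly chosen particle. Almost surely, no other particle has the same diameter as the chosen one. In particular, the limiting configuration of positions and diameters is almost surely not periodic.
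\end{theorem}

\begin{pf}
For $h>q/16$, Eq.~(\ref{eq:z}) follows from $\sum_l\av{w_{il}}\le C$. Otherwise take $k=\lceil4hN/q\rceil$ and $\delta=k/N$. For large $N$, Proposition~\ref{pr:cost} applies and $4h/q\le\delta\le Ch$. By Eq.~(\ref{eq:pos}) we may drop the first sum in Eq.~(\ref{eq:master}). The $2k$ indices at the ends of the list contribute at most $C$ each to $\sum_{i,l}\av{w_{il}}$. Therefore
\[
\frac1N\sum_{\substack{i\ne l\\|\sigma_i-\sigma_l|\le h}}\av{w_{il}}\le\frac{C\delta^{2-\alpha}}\epsilon+C\delta\le\frac{Ch^{2-\alpha}}\epsilon .
\]
Each pair counted in $z$ has $w_{il}\ge w(\lambda)$, which proves Eq.~(\ref{eq:z}).

Ground states are $r_1$-separated by Lemma~\ref{le:local}, so local limits exist along subsequences. Consider the event that the chosen particle has another particle at distance less than $R$ with size difference less than $h$. This event is open in the topology of local convergence. By Eq.~(\ref{eq:z}) with $\lambda=R/D_-$, its limiting probability is at most $CR^nh^{2-\alpha}/\epsilon$. Let $h\to0$ and then $R\to\infty$. In a periodic configuration, every particle would have translates of the same diameter.
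\end{pf}

For the NBC rule, $\alpha=1$, the bound~(\ref{eq:z}) has the same order in $h$ as random mixing. Cooling can never produce a growing peak at zero size difference between neighbours. This holds for any $\epsilon>0$ and for the truncated potential used in simulations.

Without the cutoff, the conclusion is stronger. The ground state is not a periodic crystal with any finite number of species, nor a coexistence of such crystals, even of infinitely many. Interactions with non-periodic ground states have long been constructed for that purpose~\cite{radin}. Here the property belongs to an ordinary repulsive potential with the mixing rule already in use.

The condition $\alpha<2$ cannot be removed, as the following example shows. It includes the additive rule, $\epsilon=0$. The proof is a version of the classical convexity argument for one-dimensional ground states~\cite{ventevogel}.

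\begin{proposition}\label{pr:1d}
Let $d=1$, $v=x^{-n}$, $\alpha=2$ and $0\le\epsilon<p(1-p)/(8b^2)$, where $p=n/(n+1)$. For a continuous list, ground states fractionate completely: the mean squared size difference $V$ between consecutive particles on the ring tends to zero as $N\to\infty$.
\end{proposition}

\begin{pf}
The concavity of $s^p$ and the bound $(1-t)^p\ge1-t$ give
\[
D(s,t)^p\ge\tfrac12(s^p+t^p)+\gamma(s-t)^2,\qquad\gamma=b^p\Big[\frac{p(1-p)}{8b^2}-\epsilon\Big]>0 .
\]
Let $M_N=N^{-1}\sum_i\sigma_i^p$, which converges to $M=\int_0^1Q^p$. For $1\le k<N$, consider the $N$ bonds joining each particle to its $k$th successor on the ring. Their lengths $r$ add up to $kL$, so H\"older's inequality gives $\sum(D/r)^n\ge(\sum D^p)^{n+1}/(kL)^n$. Summing over $k$, every configuration satisfies
\[
\frac UN\ge\rho^n\Big[(M_N+\gamma V)^{n+1}+M_N^{n+1}\sum_{k=2}^{N-1}k^{-n}\Big].
\]
Now place the particles in order of size, with gaps $\sigma_i^p/(\rho M_N)$, which add up to $L$. For fixed $k$, the $k$th-neighbour energy per particle tends to $k^{-n}\rho^nM^{n+1}$, because $n(1-p)=p$. It is bounded by $Ck^{-n}$ uniformly in $N$. The energy per particle of this configuration thus tends to $\zeta(n)\rho^nM^{n+1}$. Comparison with the lower bound forces $V\to0$ in ground states.
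\end{pf}

At least half of the gaps on the ring are at most $2/\rho$. In this example, therefore, $\liminf_Nz(\lambda,h)\ge1/2$ for $\lambda=2/(\rho D_-)$ and every $h>0$. A weak smooth non-additivity can leave the system fully fractionated, whereas an arbitrarily weak cusp cannot.

\subsection{Mixing entropy}

Continuous polydispersity complicates the measurement of the configurational entropy, because the ideal mixing entropy per particle, $N^{-1}\ln N!$, diverges. It has been argued that the configurational entropy then cannot vanish~\cite{baranau}. Ozawa, Parisi and Berthier instead included permutations of the diameters in the glass state~\cite{opb}. The divergent terms cancel, and the configurational entropy per particle retains the contribution
\beq
s_{\rm mix}=-\frac1N\Big\langle\ln\Big[\frac1{N!}\sum_\pi e^{-\beta(U_\pi-U)}\Big]\Big\rangle ,
\eeq
where $U_\pi$ is the energy after permuting the diameters by $\pi$ at fixed positions. Their method requires $s_{\rm mix}$ to stay finite as $N\to\infty$, which they checked numerically.

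\begin{theorem}\label{th:mix}
For a continuous list, $0<T\le1$ and $N\ge N_0(T)$,
\beq
s_{\rm mix}\le\tfrac12\ln(1/T)+C .
\eeq
For the pure model, also $s_{\rm mix}\ge c\ln(1/T)-C$.
\end{theorem}

The effective number of species, $e^{s_{\rm mix}}$, is thus at most $C/\sqrt T$. For the pure model it grows without bound on cooling, so no fixed discrete mixture represents the system at all temperatures.

\medskip\noindent\emph{Proof of the upper bound.} Let $K=\lceil N\sqrt T\rceil$ and $\delta=K/N$, and take $N$ so large that $\eta_N\le T$ and $\delta\le2\sqrt T$. Cut the list into blocks of $K$ consecutive ranks, with an offset chosen uniformly among the $K$ possibilities. The first and last blocks may be shorter. There are at most $3/\sqrt T$ blocks, so the permutations that preserve every block form a fraction at least $(\sqrt T/3)^N$ of all permutations. Restricting the sum to them and using Jensen's inequality gives
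\[
s_{\rm mix}\le\ln\frac3{\sqrt T}+\frac\beta N\,\av{\mathbb E\,(U_\pi-U)},
\]
where $\mathbb E$ averages over the offset and over a uniform block-preserving $\pi$.

Put $y_i=\sigma_{\pi(i)}-\sigma_i$, so that $|y_i|\le C\delta$. For $K\le i\le N-K+1$, the displacement $\pi(i)-i$ is the difference of two independent uniform variables on $\{0,\dots,K-1\}$, and has mean zero. Expanding $Q$ gives $|\mathbb E\,y_i|\le C\delta^2$ for these indices. There are at most $2K$ other indices. Lemmas~\ref{le:taylor} and \ref{le:local}(iii) now give $\av{\mathbb E(U_\pi-U)}\le CN\delta^2\le CNT$. \hfill$\square$

\medskip\noindent\emph{Proof of the lower bound.} Let $\bar\mu=(N!)^{-1}\sum_\pi e^{-\beta U_\pi}/Z$. Then $Ns_{\rm mix}=\int\mu\ln(\mu/\bar\mu)$ is a relative entropy, and is non-negative. Coarse-graining to an event $\mathcal A$ and its complement gives
\beq
Ns_{\rm mix}\ge\mu(\mathcal A)\ln\frac1{\bar\mu(\mathcal A)}-\ln2 .
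\label{eq:dp}
\eeq
Integration by parts gives $\av{|\nabla_lU|^2}=T\av{\nabla_l^2U}$. Since $|\nabla_l^2U|\le Ce_l^{1+2/n}$, Lemma~\ref{le:local}(ii) bounds this by $CT$. For a suitable constant $C_1$, the event $\mathcal A$ defined by
\beq
\sum_iG_i\le C_1N,\qquad\sum_l|\nabla_lU|\le C_1N\sqrt T
\label{eq:A}
\eeq
therefore has $\mu(\mathcal A)\ge1/2$.

Fix positions satisfying the first condition, which does not involve the diameters. Call an assignment of the diameters to these positions \emph{balanced} if it satisfies the second condition. The density $\bar\mu$ is invariant under relabelling of the positions. Hence $\bar\mu(\mathcal A)$ is at most the supremum, over such positions, of the fraction of balanced assignments. We now bound this fraction.

At least $N/4$ particles have both $G_i\le4C_1$ and another particle within distance $r_*$. Each of them has at most $4C_1R^n$ other particles within distance $R$, where $R>4r_*$ is a constant fixed below. A greedy choice gives a set $I$ of such particles, mutually more than $R$ apart, with $|I|=\lceil\kappa N\rceil$ and $\kappa=1/[4(1+4C_1R^n)]$. For each $i\in I$, choose a particle $l(i)\ne i$ within distance $r_*$ of it. The particles $l(i)$ lie outside $I$. They are at least $R/2$ from each other and from every other member of $I$.

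Let $s$ and $s'$ be two assignments that agree outside $I$. For $l\notin I$,
\[
\nabla_lU(s)-\nabla_lU(s')=\sum_{i\in I}\big[J(s_i,s_l)-J(s'_i,s_l)\big]\nabla\Phi(x_l-x_i).
\]
We have $|\nabla\Phi(x_{l(i)}-x_i)|\ge c$, while Eq.~(\ref{eq:pack}) gives $\sum_{i'\in I\setminus\{i\}}|\nabla\Phi(x_{l(i')}-x_i)|\le CR^{-n-1}$. With Eq.~(\ref{eq:J}), this yields
\[
\sum_{i\in I}|\nabla_{l(i)}U(s)-\nabla_{l(i)}U(s')|\ge(c-CR^{-n-1})\sum_{i\in I}|s_i-s'_i| ,
\]
where $c$ and $C$ do not depend on $R$. Fix $R$ so that the prefactor is at least $c/2$. If $s$ and $s'$ are both balanced, it follows that $\sum_{i\in I}|s_i-s_i'|\le C_2|I|\sqrt T$ for a constant $C_2$.

Now fix the assignment outside $I$, and suppose it has a balanced completion $s'$. By Eq.~(\ref{eq:count}), the fraction of its $|I|!$ completions that are balanced is at most
\[
\frac{e^{C_2|I|}}{|I|!}\prod_{i\in I}\ \sum_{j=1}^Ne^{-|\sigma_j-s'_i|/\sqrt T}\le\frac{(CN\sqrt T)^{|I|}}{|I|!}\le(C\sqrt T)^{|I|}.
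\]
Thus $\bar\mu(\mathcal A)\le(C\sqrt T)^{|I|}$. When $C\sqrt T<1$, Eq.~(\ref{eq:dp}) gives $s_{\rm mix}\ge\frac\kappa4\ln(1/T)-C$. Otherwise the claim follows from $s_{\rm mix}\ge0$. \hfill$\square$

\section{Perspectives for future research}
\label{sec:perspectives}

The two ingredients of the swap glass-formers continue to work at temperatures that no simulation has reached. Continuous polydispersity keeps the acceptance rate above a power of $T$, and the cusp keeps neighbouring sizes apart down to the ground state. Several questions remain open.

The most important is dynamical. Frequent swaps need not relax the structure, and we have proved no bound on the equilibration time or on the speedup. Our results do show that, if the algorithm stalls near a Kauzmann transition, the cause is not a collapse of the equilibrium acceptance rate or equilibrium separation into narrow fractions. For the pure model they also show that better choices of pairs by size cannot raise the typical change of diameter above order $\sqrt T$. Moves that displace the surrounding particles are not subject to this bound.

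A second question concerns order. Theorem~\ref{th:frac} excludes exact periodicity of positions and diameters together. It does not exclude Bragg peaks, or structures with several sublattices whose sizes are slightly modulated. The guaranteed mismatch between particles at distance $R$ is only of order $\epsilon R^{-n}$ for $\alpha=1$. Compositional order of a different kind has been reported in such models~\cite{tong}, and is compatible with our bounds. The dependence on $\alpha$ and $R$ suggests testing mixing rules whose cusp acts over a longer range.

Finally, our constants are not optimised. The upper bounds on acceptance and the lower bound on $s_{\rm mix}$ are proved only without a cutoff, since a particle that interacts with no other can change size freely. Hard spheres are not covered. We expect, but have not shown, that the coefficient $\frac12$ in Theorem~\ref{th:mix} is exact for the pure model. The cancellation behind Proposition~\ref{pr:cost} uses only a smoothly distributed particle label and a local bound on the energy. It may therefore help in designing swap moves for molecules with a distributed bond length or shape.

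\end{document}
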